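\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Degeneration of optimal flat tori]{A short proof that eigenvalue maximising flat tori degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagac\'e proved that, in dimensions $2 \le d \le 10$, the flat tori of unit volume with largest $k$th Laplace eigenvalue degenerate as $k$ grows, and he bounded their injectivity radius from both sides. We give a proof of this theorem in about a page, using Parseval's identity, an average over translates of a ball and one linear deformation. The constants are explicit, and the lower bound improves to the sharp order $k^{-1/d}$. The same method covers flat Klein bottles, and a short additional argument removes the restriction $d \le 10$.
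\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Gamma$ be a lattice of determinant one in $\R^d$, and let $\T_\Gamma = \R^d/\Gamma$ be the associated flat torus. We list the eigenvalues of its Laplacian, with multiplicity, as
\[
 0 = \lambda_0(\T_\Gamma) < \lambda_1(\T_\Gamma) \le \lambda_2(\T_\Gamma) \le \dotsb.
\]
The space of such lattices is denoted by $\CL_0$, and it gives its topology to the space $\CM_0$ of such tori. Throughout, $k \ge 1$ is an integer, $\omega_d$ is the volume of the unit ball in $\R^d$, and the constants implied by $\ll$ and $\asymp$ depend only on $d$.

\subsection{Optimal tori for large eigenvalues}

How does the shape optimising $\lambda_k$ in a given family behave as $k \to \infty$? Antunes and Freitas \cite{AF} found that optimal Dirichlet rectangles tend to the square. Gittins and Larson \cite{GL} obtained convergence to the cube in all dimensions, for both Dirichlet and Neumann conditions. For flat two-dimensional tori, on the other hand, the maximisers conjectured by Kao, Lai and Osting \cite{KLO} become long and thin. Candidates in dimensions up to eight were later computed by Kao, Osting and Turner \cite{KOT}.

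Lagac\'e \cite{Lag} showed that $\lambda_k$ has a maximiser $\T_k^\star \in \CM_0$. His main result \cite[Theorem 1.2]{Lag} is that, for $2 \le d \le 10$, no sequence of maximisers accumulates in $\CM_0$, and
\begin{equation} \label{eq:lagace}
 k^{-(d-1)^2/d} \ll \inj(\T_k^\star) \ll k^{-1/d},
\end{equation}
where the first inequality needs no restriction on $d$. Our aim is a simple proof of this result, which we obtain in the following stronger form.

\begin{thm} \label{thm:main}
 For all $d$ and $k$, the eigenvalue $\lambda_k$ attains its maximum on $\CM_0$, and every maximiser satisfies
 \begin{equation} \label{eq:lower}
  \inj(\T_k^\star) \ge \frac{\omega_d^{1/d}}{4}\, k^{-1/d}.
 \end{equation}
 If $2 \le d \le 10$, then also
 \begin{equation} \label{eq:upper}
  \inj(\T_k^\star) \le \frac{d}{4\bigl(2^{-1/d} - \omega_d^{-1/d}\bigr)}\, k^{-1/d},
 \end{equation}
 and no sequence $\{\T_k^\star\}$ has an accumulation point in $\CM_0$.
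\end{thm}

Inequality \eqref{eq:lower} gives the lower bound in \eqref{eq:lagace} for $d = 2$ and improves it for $d \ge 3$. For $d = 1$ there is only one torus, and the lower bound in \eqref{eq:lagace} is trivial.

The restriction $d \le 10$ comes only from the torus with which we compare the maximisers. Another choice settles the dimensions left open in \cite{Lag}.

\begin{thm} \label{thm:alldim}
 For every $d \ge 2$, maximisers satisfy $\inj(\T_k^\star) \asymp k^{-1/d}$. In particular, they do not accumulate in $\CM_0$.
\end{thm}

We also recover Lagac\'e's companion result for Klein bottles.

\begin{thm} \label{thm:klein}
 Among flat Klein bottles of unit area, $\lambda_k$ attains its maximum. The maximisers satisfy $\inj(K_k^\star) \asymp k^{-1/2}$, and so have no accumulation point.
\end{thm}

\subsection{A one-sided Weyl bound}

In \cite{Lag}, the upper bound in \eqref{eq:lagace} is deduced from a uniform two-sided remainder estimate in Weyl's law. That estimate rests on counting lattice points in anisotropically expanding domains, by mollification, decay of Fourier transforms of convex bodies and Poisson summation. Short lattice bases, Minkowski's second theorem and Banaszczyk's transference theorem are then used to reach \eqref{eq:lagace}. We neither use nor reprove the remainder estimate. The following inequality takes its place.

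\begin{thm} \label{thm:weyl}
 Let $w_k = 2\pi (k/\omega_d)^{1/d}$. Every $\T_\Gamma \in \CM_0$ satisfies
 \[
  \sqrt{\lambda_k(\T_\Gamma)} \le w_k + \min\left\{ w_k,\ \frac{\pi d}{2 \inj(\T_\Gamma)} \right\}.
 \]
\end{thm}

Weyl's law predicts the value $w_k$. A torus can therefore beat this prediction by a fixed factor only if its injectivity radius is $\ll k^{-1/d}$.

\subsection{Lattice points in balls}

For a lattice $L$, let $0 = r_0(L) < r_1(L) \le \dotsb$ be the lengths of its vectors, with multiplicity. Thus $r_k(L) \le r$ when at least $k+1$ vectors have length $\le r$, and $r_k(L) \ge r$ when at most $k$ vectors have length $< r$. We write $\ell(L) = r_1(L)$ for the length of a shortest nonzero vector.

The dual of $\Gamma \in \CL_0$ is $\Gamma^* = \{\xi \in \R^d : \xi \cdot \gamma \in \Z \text{ for all } \gamma \in \Gamma\}$, and duality is an involution of $\CL_0$. The characters $y \mapsto e^{2\pi i \xi \cdot y}$, $\xi \in \Gamma^*$, form an orthonormal basis of $L^2(\T_\Gamma)$ made of eigenfunctions. We have
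\begin{equation} \label{eq:dictionary}
 \lambda_k(\T_\Gamma) = 4\pi^2 r_k(\Gamma^*)^2, \qquad \inj(\T_\Gamma) = \tfrac12 \ell(\Gamma).
\end{equation}
(The convention in \cite{Lag} omits the factor $\frac12$, which does not affect \eqref{eq:lagace}.) Hence $\T_\Gamma$ maximises $\lambda_k$ exactly when $\Gamma^*$ maximises $r_k$ on $\CL_0$, and Theorem \ref{thm:weyl} is equivalent to the following statement.

\begin{thm}[Lattice form of Theorem \ref{thm:weyl}] \label{thm:lattice}
 Let $\rho_k = (k/\omega_d)^{1/d}$. Every $\Gamma \in \CL_0$ satisfies
 \[
  r_k(\Gamma^*) \le \rho_k + \min\left\{ \rho_k,\ \frac{d}{2\ell(\Gamma)} \right\}.
 \]
\end{thm}

\subsection{Plan of the paper and sources of the ideas}

In Section \ref{sec:facts} we show that $\Gamma^*$ has no large holes when $\Gamma$ has no short vectors. The inequality is Banaszczyk's \cite[Theorem 2.2]{Ban}, and we prove it directly by applying Parseval's identity to a first Dirichlet eigenfunction. Such test functions were used by Yudin \cite{Yud} for packings, and by Friedman and Tillich \cite{FT} and Navon and Samorodnitsky \cite{NS} for codes. Our proof is a Euclidean relative of the covering argument in \cite{NS}.

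In Section \ref{sec:optimal} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:lattice}. For the upper bound we keep Lagac\'e's strategy of comparing with a lattice that beats Weyl's law. We also keep his comparison lattice, which was inspired by \cite{KLO}. The lower bound is a quantitative form of the classical argument that the minimal vectors of a densest lattice packing span the space; see \cite[Theorem 3.3]{KOT} for a related condition for higher $k$.

In Section \ref{sec:counting} we prove Theorem \ref{thm:lattice} by Blichfeldt's averaging argument \cite{Bli}. This completes the proof of Theorem \ref{thm:main}. Section \ref{sec:further} is needed only for Theorems \ref{thm:alldim} and \ref{thm:klein}.

\section{Preliminaries on lattices} \label{sec:facts}

For an invertible matrix $A$ we have $\norm{A^{-1}}^{-1} r_k(L) \le r_k(AL) \le \norm{A}\, r_k(L)$, so $r_k$ and $\ell$ are continuous on $\CL_0$. For the existence of maximisers, and nowhere else, we use Mahler's compactness theorem \cite[Chapter V]{Cas}: for each $c > 0$, the set $\{L \in \CL_0 : \ell(L) \ge c\}$ is compact.

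\begin{lem} \label{lem:cover}
 Let $\Gamma \in \CL_0$. Every $x \in \R^d$ lies within distance $d/(2\ell(\Gamma))$ of $\Gamma^*$.
\end{lem}

\begin{proof}
 Let $a = \ell(\Gamma)/\sqrt d$. Any two points of the open cube $Q = (0,a)^d$ are less than $\ell(\Gamma)$ apart, so $Q$ embeds in $\T_\Gamma$. For $f \in L^2(Q)$, put $\widehat f(\eta) = \int_Q f(y) e^{-2\pi i \eta \cdot y} \de y$. Parseval's identity on $\T_\Gamma$, applied to $f(y) e^{2\pi i x \cdot y}$ extended by zero, reads
 \[
  \sum_{\xi \in \Gamma^*} \abs{\widehat f(\xi - x)}^2 = \norm{f}_{L^2(Q)}^2.
 \]
 We use this for $\varphi(y) = \prod_{j=1}^d \sin(\pi y_j/a)$ and for its partial derivatives. As $\varphi$ vanishes on $\partial Q$, integration by parts gives $\widehat{\partial_j \varphi}(\eta) = 2\pi i \eta_j \widehat\varphi(\eta)$. If $\delta$ is the distance from $x$ to $\Gamma^*$, it follows that
 \[
  \frac{d\pi^2}{a^2} \norm{\varphi}^2 = \norm{\nabla \varphi}^2
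  = 4\pi^2 \sum_{\xi \in \Gamma^*} \abs{\xi - x}^2\, \abs{\widehat\varphi(\xi - x)}^2
  \ge 4\pi^2 \delta^2 \norm{\varphi}^2.
 \]
 Hence $\delta \le \sqrt d/(2a) = d/(2\ell(\Gamma))$.
\end{proof}

\section{Optimal lattices and tori} \label{sec:optimal}

In this section we take Theorem \ref{thm:lattice} for granted.

\subsection{A lattice with large \texorpdfstring{$r_k$}{rk}}

Let $m = \lceil k/2 \rceil$ and
\[
 \Theta_k = m^{1/d} \bigl( m^{-1}\Z \oplus \Z^{d-1} \bigr) \in \CL_0.
\]
Its vectors of length less than $m^{1/d}$ all lie on the first axis, and there are $2m - 1 \le k$ of them. Therefore
\begin{equation} \label{eq:competitor}
 r_k(\Theta_k) \ge m^{1/d} \ge (k/2)^{1/d}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Existence.} The multiples of a shortest vector show that $r_k(L) \le k\, \ell(L)$. Thus $\ell$ stays away from zero along a maximising sequence for $r_k$, and Mahler's theorem provides a maximiser. From now on, $\T_\Gamma$ is any maximiser of $\lambda_k$, and we write $\ell = \ell(\Gamma)$ and $R = r_k(\Gamma^*)$.

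\smallskip
\emph{Upper bound.} By \eqref{eq:competitor}, maximality and Theorem \ref{thm:lattice},
\begin{equation} \label{eq:compare}
 (k/2)^{1/d} \le R \le (k/\omega_d)^{1/d} + \frac{d}{2\ell}.
\end{equation}
For $2 \le d \le 10$ we have $\omega_d \ge \omega_{10} = \pi^5/120 > 2$, so \eqref{eq:compare} rearranges to \eqref{eq:upper}. In particular $\inj(\T_k^\star) \to 0$. Since $\inj$ is positive and continuous on $\CM_0$, there is no accumulation point.

\smallskip
\emph{Lower bound.} Choose $v \in \Gamma$ with $\abs v = \ell$, and set $t = (\ell R)^{-1/d}$. Let $A$ be the linear map that multiplies $v^\perp$ by $t$ and $v$ by $t^{1-d}$, so that $A\Gamma^* \in \CL_0$. Consider $\xi \in \Gamma^*$ with $\abs \xi \ge R$, and recall that $\xi \cdot v$ is an integer.
\begin{itemize}
 \item If $\xi \cdot v = 0$, then $\abs{A\xi} = t \abs\xi \ge tR$.
 \item Otherwise the component of $\xi$ along $v$ has length at least $1/\ell$, and so $\abs{A\xi} \ge t^{1-d}/\ell = tR$.
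\end{itemize}
At most $k$ vectors of $\Gamma^*$ are shorter than $R$, hence $r_k(A\Gamma^*) \ge tR$. Maximality forces $t \le 1$, that is, $\ell \ge 1/R$. Finally, $R \le 2(k/\omega_d)^{1/d}$ by Theorem \ref{thm:lattice}, and \eqref{eq:lower} follows. \qed

\section{Counting by averaging} \label{sec:counting}

\subsection*{Proof of Theorem \ref{thm:lattice}}

Fix $s > \rho_k$, and let $B(x,s)$ be the closed ball with centre $x$ and radius $s$. A fundamental domain $F$ of $\Gamma^*$ has volume one, and
\[
 \int_F \#\bigl(\Gamma^* \cap B(x,s)\bigr) \de x = \sum_{\xi \in \Gamma^*} \operatorname{Vol}\bigl((F - \xi) \cap B(0,s)\bigr) = \omega_d s^d > k.
\]
So some ball $B(x,s)$ contains at least $k+1$ points of $\Gamma^*$. After translating it by a vector of $\Gamma^*$, we may assume that $0$ is a lattice point nearest to $x$. Then $\abs x \le s$, because the ball contains a lattice point, and $\abs x \le d/(2\ell(\Gamma))$, by Lemma \ref{lem:cover}. The $k+1$ points have length at most $s + \abs x$, whence
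\[
 r_k(\Gamma^*) \le s + \min\left\{ s,\ \frac{d}{2\ell(\Gamma)} \right\}.
\]
Now let $s$ decrease to $\rho_k$. \qed

\section{Higher dimensions and Klein bottles} \label{sec:further}

\subsection{Slices of a ball}

The lattice $\Theta_k$ is concentrated on parallel lines. To treat all $d \ge 2$, we use lattices concentrated on parallel hyperplanes instead. Let
\[
 V(\lambda) = \omega_{d-1} \sum_{n \in \Z} (\lambda - n^2)_+^{(d-1)/2}
\]
be the $(d-1)$-dimensional volume of $B(0,\sqrt\lambda) \cap (\Z \times \R^{d-1})$. The case $d = 3$ of the next lemma is observed in \cite[Section 5]{BLPS}. Detecting a change of sign through an integral transform, as we do here, is a classical device going back to Landau.

\begin{lem} \label{lem:slices}
 For every $d \ge 2$ there is $\lambda > 0$ such that $V(\lambda) < \omega_d \lambda^{d/2}$.
\end{lem}

\begin{proof}
 For $s > 0$, integrate the identity $e^{-\pi s \abs x^2} = \pi s \int_{\abs x^2}^\infty e^{-\pi s \lambda} \de \lambda$ over $\Z \times \R^{d-1}$ and over $\R^d$, and subtract. This gives
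 \[
  \pi s \int_0^\infty e^{-\pi s\lambda} \bigl( V(\lambda) - \omega_d \lambda^{d/2} \bigr) \de \lambda
  = s^{-(d-1)/2} \sum_{n \in \Z} e^{-\pi s n^2} - s^{-d/2}.
 \]
 By Jacobi's identity $\sum_{n \in \Z} e^{-\pi s n^2} = s^{-1/2} \sum_{n \in \Z} e^{-\pi n^2/s}$, we obtain
 \[
  \int_0^\infty e^{-\pi s\lambda} \bigl( V(\lambda) - \omega_d \lambda^{d/2} \bigr) \de \lambda
  = \frac{2}{\pi}\, s^{-1-d/2} \sum_{n \ge 1} e^{-\pi n^2/s}.
 \]
 The right side is positive and tends to $0$ as $s \downarrow 0$, so it is not a nonincreasing function of $s$. The left side would be nonincreasing if $V(\lambda) \ge \omega_d \lambda^{d/2}$ held for all $\lambda > 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alldim}}

By \eqref{eq:lower}, only the upper bound remains. Using Lemma \ref{lem:slices}, fix $\lambda > 0$ and $0 < \beta < \omega_d$ with $V(\lambda) < \beta \lambda^{d/2}$. Let
\[
 L_k = \Z \oplus \eps \Z^{d-1}, \qquad \text{where } \eps^{d-1} = \beta \lambda^{d/2}/k.
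\]
As $k \to \infty$ we have $\eps \to 0$, and Riemann sums in each of the finitely many slices give
\[
 \eps^{d-1}\, \#\bigl( L_k \cap B(0,\sqrt\lambda) \bigr) \longrightarrow V(\lambda) < \beta\lambda^{d/2}.
\]
For $k \ge k_0(d)$ the ball therefore contains fewer than $k$ points of $L_k$, so $r_k(L_k) \ge \sqrt\lambda$. The rescaled lattice $\eps^{-(d-1)/d} L_k \in \CL_0$ then has $r_k \ge (k/\beta)^{1/d}$. Thus \eqref{eq:compare} holds with $(k/\beta)^{1/d}$ on the left, and $\beta < \omega_d$ gives $\ell \ll k^{-1/d}$. For $k < k_0(d)$ it suffices to note that $\ell \le \sqrt d$, since the cube $Q$ of Lemma \ref{lem:cover} embeds in a torus of volume one. \qed

\subsection{Proof of Theorem \ref{thm:klein}}

A flat Klein bottle $K$ of unit area is the quotient of $\R^2/\Gamma$, where $\Gamma = a\Z \oplus b\Z$ and $ab = 2$, by the map $(x,y) \mapsto (x + a/2, -y)$. Its injectivity radius is $\frac12 \min(a/2,b)$, which is comparable to $\ell = \min(a,b)$. Its eigenvalues are the numbers $4\pi^2 \abs\xi^2$, where $\xi = (m/a,n/b) \in \Gamma^*$ and either $n > 0$, or $n = 0$ and $m$ is even \cite{BGM}. Call these $\xi$ admissible, and put $R = \sqrt{\lambda_k(K)}/(2\pi)$.

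The admissible vectors on the two axes show that $R \le \min(k/b, 2k/a) \le k\ell$. As $R$ is positive and continuous in $a$, it follows that a maximiser exists.

Next, a disc centred at $0$ that contains $N$ points of $\Gamma^*$ contains at least $(N-1)/2$ admissible ones. Indeed, half of the points with $n \ne 0$ are admissible, and so are at least $M$ of the $2M+1$ points with $n = 0$. Hence $R \le r_{2k+1}(\Gamma^*)$, and Theorem \ref{thm:lattice}, applied to $\Gamma/\sqrt2$, gives
\[
 R \le \sqrt{\frac{2k+1}{2\pi}} + \frac1\ell \le \sqrt{\frac{3}{\pi}} \sqrt{\frac k2} + \frac1\ell.
\]

Finally, for $a = \sqrt{2/k}$ and $b = \sqrt{2k}$, exactly $k$ admissible vectors are shorter than $\sqrt{k/2}$. Every maximiser therefore has $R \ge \sqrt{k/2}$. Combining this with the two upper bounds on $R$, we conclude that
\[
 (2k)^{-1/2} \le \ell \le \bigl(1 - \sqrt{3/\pi}\,\bigr)^{-1} (k/2)^{-1/2},
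\]
which proves the theorem. \qed

\end{document}
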